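\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=27mm,right=27mm,top=26mm,bottom=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm dt}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt,topsep=5pt}

\title[Minimal periods without the Ambrosetti--Rabinowitz condition]{Minimal periods for even potentials without the Ambrosetti--Rabinowitz condition}
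\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $\ddot q+\nabla V(q)=0$ in $\R^n$ for an even potential which is $C^1$ and locally semiconvex. If $V$ is bounded below, $V(x)=o(|x|^2)$ at the origin, and $V(x)/|x|^2\to\infty$ along one unbounded sequence, then almost every $T>0$ is the minimal period of a solution. This is sharp: for each $n\ge2$, a smooth nonnegative potential of this kind has no solution of minimal period $2\pi$. Every $T>0$ occurs if in addition $V$ is nonquadratic at infinity, or if $V$ is $C^2$ and superquadratic with Laplacian bounded below.
\end{abstract}
\maketitle

\section{Introduction and main results}

A $T$-periodic orbit found by a variational method may be a shorter orbit traversed several times. The minimal period problem is to find one for which this does not happen.

We consider the system
\begin{equation}\label{eq:system}
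 \ddot q(t)+\nabla V(q(t))=0,\qquad q(t)\in\R^n.
\end{equation}
The classical assumptions on the potential are these:
\begin{itemize}
\item[(V1)] $V\in C^1(\R^n,\R)$;
\item[(V2)] $0<\mu V(x)\le\langle\nabla V(x),x\rangle$ for some $\mu>2$ and all large $|x|$;
\item[(V3)] $V(x)=o(|x|^2)$ as $x\to0$;
\item[(V4)] $V\ge0$;
\item[(V5)] $V(-x)=V(x)$.
\end{itemize}

Under (V1)--(V4), Rabinowitz \cite{Rab} found nonconstant $T$-periodic solutions for all $T>0$ and asked whether $T$ can be the minimal period. Ekeland and Hofer \cite{EH} settled the analogous question for strictly convex first-order systems. For $C^2$ potentials satisfying (V2)--(V5), Long \cite{Long} obtained the minimal period $T$ or $T/3$. The period $T$ itself was reached under further hypotheses, for example on the Hessian by Fei, Kim and Wang \cite{FKW}, and by a discrete method in \cite{KCG,KC}; the last of these papers treats asymptotically linear systems. Recently Duan and Wu \cite{DW} proved that, for $V\in C^2$, conditions (V2)--(V5) give a solution of minimal period $T$ for every $T>0$.

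We improve the theorem of Duan and Wu by removing (V2), (V3) and (V4) and lowering the regularity. Our standing assumption is
\begin{itemize}
\item[(H)] $V\in C^1(\R^n,\R)$ is even, $V(0)=0$, and $V$ is locally semiconvex: on each ball, $V+\frac\kappa2|x|^2$ is convex for some $\kappa\ge0$.
\end{itemize}
Local semiconvexity holds if $\nabla V$ is locally Lipschitz, and also if $V$ is convex. To reach every period we use either of the following conditions, where $G(x)=\langle\nabla V(x),x\rangle-2V(x)$:
\begin{itemize}
\item[(A)] $G$ is bounded below, and $G(x_j)\to+\infty$ whenever $V(x_j)\to+\infty$;
\item[(B)] $V\in C^2$, $\Delta V$ is bounded below, and $V(x)/|x|^2\to+\infty$ as $|x|\to\infty$.
\end{itemize}
Condition (A) is a form of the nonquadraticity condition of Costa and Magalh\~aes \cite{CM}, and (V2) implies it. Condition (B) holds for every convex $C^2$ potential with $V(x)/|x|^2\to\infty$.

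As in \cite{Long,DW}, we work with
\begin{gather*}
 \cS_T=\{q\in H^1(\R/T\mathbb Z,\R^n):q(-t)=q(t),\ q(t+T/2)=-q(t)\},\\
 \psi_T(q)=\int_0^T\Bigl(\frac12|\dot q|^2-V(q)\Bigr)\dd.
\end{gather*}
Let $c_T$ be the infimum of $\max\psi_T\circ\gamma$ over all paths $\gamma$ in $\cS_T$ from $0$ to $\{\psi_T<0\}$. Put $\alpha=\limsup_{x\to0}2V(x)/|x|^2$, and define $T_\pm\in[0,\infty]$ by
\[
 T_-=\inf\Bigl\{T>0:\inf_{\cS_T}\psi_T<0\Bigr\},\qquad
 T_+=\frac{2\pi}{\sqrt{\max\{\alpha,0\}}}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $V$ satisfy \textup{(H)}.
\begin{enumerate}
\item For almost every $T\in(T_-,T_+)$, the system \eqref{eq:system} has a classical solution $q\in\cS_T$ with minimal period $T$ and $\psi_T(q)=c_T>0$.
\item If \textup{(A)} or \textup{(B)} holds, this is true for every $T\in(T_-,T_+)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $V$ satisfy \textup{(H)} and
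\begin{equation}\label{eq:growth}
 \limsup_{x\to0}\frac{V(x)}{|x|^2}\le0,\qquad \inf V>-\infty,\qquad
 \limsup_{|x|\to\infty}\frac{V(x)}{|x|^2}=+\infty.
\end{equation}
Then almost every $T>0$ is the minimal period of a solution of \eqref{eq:system}. Under \textup{(A)} or \textup{(B)}, every $T>0$ is.
\end{corollary}

The interval in Theorem~\ref{thm:main} cannot be enlarged in general. Indeed, let $n=1$ and let $V'(x)/x$ increase strictly on $(0,\infty)$ from $\alpha\ge0$ to $\alpha_\infty$. Then $T_-=2\pi/\sqrt{\alpha_\infty}$, and by Sturm comparison all minimal periods lie in $(T_-,T_+)$. The exceptional set cannot be removed either, even if we allow solutions without any symmetry.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there is an even potential $V\in C^\infty(\R^n,\R)$ with the following properties.
\begin{enumerate}
\item $V\ge0$, $V$ vanishes near $0$, $V(x)\to\infty$ as $|x|\to\infty$, and \eqref{eq:growth} holds.
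\item $G$ and $D^2V$ are bounded below.
\item The system \eqref{eq:system} has no solution of minimal period $2\pi$.
\end{enumerate}
\end{theorem}

Thus the divergence of $G$ cannot be omitted from (A), and the limit in (B) cannot be replaced by an upper limit. Two questions are not settled here; see Remark~\ref{rem:open}.

Several of our tools come from earlier work. The idea of excluding iterates through the components of the strict sublevel goes back to Hofer \cite{Hofer} and Ekeland--Hofer \cite{EH}; see also Zhou \cite{Zhou}. Our selection lemma combines the separation method of Ghoussoub and Preiss \cite{GP} with the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean}. The surgeries in Lemma~\ref{lem:surgery} extend those of Duan and Wu \cite{DW} from solutions to more general curves. Morse index bounds were used as a substitute for compactness in the convex case in \cite{CEL}. The example rests on the resonance obstruction of Lazer and Leach \cite{LL}.

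\subsection*{Sketch of proof of Theorem~\ref{thm:main}}
Let $\cC$ be the component of $0$ in $\{\psi_T<c_T\}$. For almost every $T$ we find a critical point on the boundary of $\overline\cC$ relative to $\{\psi_T\le c_T\}$. We call it a gate.

Near an iterate, we move one turning point in the direction of $\nabla V$ and transfer time to it from the neighbouring turning point. The action is strictly concave along this deformation, uniformly in the nearby curves and periods. Surgeries lead from the two ends of the deformation to two curves $\bar u$ and $-\bar u$. Since $\cC=-\cC$, both ends lie in $\cC$ or neither does. Hence no gate lies near an iterate. The sign of the action of $\bar u$ plays no role, which is why (V4) is not needed.

Under (A) or (B), gates have bounded energy as the period approaches a given $T$ from below. Their limit is then a solution of minimal period $T$.

Section~\ref{sec:prelim} constructs gates and gives a criterion for their absence. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

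\section{Some preliminaries}\label{sec:prelim}

Assumption (H) is in force in Sections~\ref{sec:prelim} and~\ref{sec:proof}.

\subsection{The variational framework}

Let $X=\{u\in H^1([0,1],\R^n):u(0)=0\}$, with norm $\|u\|=\|\dot u\|_{L^2}$. For $\lambda>0$ put
\[
 I_\lambda(u)=\int_0^1\Bigl(\frac\lambda2|\dot u|^2-V(u)\Bigr)\dd.
\]
This is an even $C^1$ functional. A loop $q\in\cS_T$ vanishes at $T/4$ and is determined by its restriction to $[0,T/4]$. The formula $u(t)=q(T(1-t)/4)$ therefore identifies $\cS_T$ with $X$, and
\[
 \psi_T(q)=T\,I_\lambda(u),\qquad \lambda=16/T^2.
\]
Let $\Lambda=\{16/T^2:T_-<T<T_+\}$. For $\lambda\in\Lambda$, let $\Gamma_\lambda$ be the set of paths in $X$ from $0$ to $\{I_\lambda<0\}$, and put
\[
 c(\lambda)=\inf_{\gamma\in\Gamma_\lambda}\max I_\lambda\circ\gamma=c_T/T.
\]

\begin{lemma}\label{lem:geometry}
The function $c$ is finite, positive, nondecreasing and right continuous on $\Lambda$. Every bounded Palais--Smale sequence of $I_\lambda$ has a convergent subsequence.
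\end{lemma}

\begin{proof}
The functional $I_\lambda$ increases with $\lambda$. Hence $T>T_-$ gives $\Gamma_\lambda\ne\emptyset$, and $c$ is nondecreasing. The inequality $T<T_+$ means $\lambda\pi^2/4>\alpha$. Since $\|u\|_\infty\le\|u\|$ and $\|u\|_{L^2}\le\frac2\pi\|u\|$, we have $I_\lambda(u)\ge b\|u\|^2$ near $0$ for some $b>0$. Thus $c(\lambda)>0$.

A path in $\Gamma_\lambda$ belongs to $\Gamma_{\lambda'}$ for $\lambda'$ near $\lambda$, and its maximum depends continuously on $\lambda'$. So $c$ is upper semicontinuous, and therefore right continuous. Finally, $\nabla I_\lambda-\lambda\,\mathrm{Id}$ is a compact map because $X$ embeds compactly in $C^0$.
\end{proof}

The critical points of $I_\lambda$ are the $C^2$ solutions of
\begin{equation}\label{eq:bvp}
 \lambda\ddot u+\nabla V(u)=0,\qquad u(0)=0,\qquad\dot u(1)=0.
\end{equation}
As $\nabla V$ is odd, the corresponding loop $q$ is a classical solution of \eqref{eq:system}. The energy $E=\frac\lambda2|\dot u|^2+V(u)$ is constant. Together with $I_\lambda'(u)u=0$, this gives
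\begin{equation}\label{eq:identities}
 I_\lambda(u)=\lambda\|u\|^2-E=E-2\int_0^1V(u)\dd=\frac12\int_0^1G(u)\dd.
\end{equation}

Suppose $u\ne0$. Then $q$ is nonconstant, with minimal period $T/k$ for some integer $k\ge1$. This integer is odd, since otherwise $q(t)=q(t+T/2)=-q(t)$. We call $u$ an \emph{iterate} if $k\ge3$. The loop $q$ is even about all multiples of $T/(2k)$ and odd about $T/4$. With $a=1/k$, an iterate therefore satisfies
\begin{equation}\label{eq:iterate}
 u(2a-t)=u(t),\quad u(2a+t)=-u(t)\quad(0\le t\le a),\qquad \dot u(a)=\dot u(3a)=0.
\end{equation}

\subsection{Selection of a gate}

For $\lambda\in\Lambda$, let $\cC_\lambda$ be the path component of $0$ in the open set $\{I_\lambda<c(\lambda)\}$. It is open, and $\cC_\lambda=-\cC_\lambda$. By the definition of $c(\lambda)$, it contains no point of negative action. Put
\[
 A_\lambda=\overline{\cC_\lambda},\qquad
 B_\lambda=\overline{\{I_\lambda\le c(\lambda)\}\setminus A_\lambda}.
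\]
A \emph{gate} of $I_\lambda$ is a critical point $u\in A_\lambda\cap B_\lambda$ with $I_\lambda(u)=c(\lambda)$. We write $\cG$ for the set of pairs $(\lambda,u)$ in which $u$ is a gate of $I_\lambda$, and $\overline\cG$ for its closure in $\Lambda\times X$.

We use the quantitative deformation lemma \cite[Lemma~2.3]{Willem} in the following form. Let $f\in C^1(X,\R)$, $S\subset X$, $c\in\R$ and $\varepsilon,\delta>0$. Assume that $\|f'(u)\|\ge8\varepsilon/\delta$ whenever $|f(u)-c|\le2\varepsilon$ and $\dist(u,S)\le2\delta$. Then there is a continuous map $\Psi:X\to X$ such that
\begin{itemize}
\item $\|\Psi(u)-u\|\le\delta$ and $f(\Psi(u))\le f(u)$ for all $u$;
\item $\Psi(u)=u$ if $|f(u)-c|>2\varepsilon$;
\item $f(\Psi(u))\le c-\varepsilon$ if $u\in S$ and $f(u)\le c+\varepsilon$.
\end{itemize}

\begin{lemma}\label{lem:selection}
If $c$ is differentiable at $\lambda\in\Lambda$, then $I_\lambda$ has a gate.
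\end{lemma}

\begin{proof}
Set $M^2=2c'(\lambda)+4$. For $\lambda'>\lambda$ close to $\lambda$, choose $\gamma\in\Gamma_{\lambda'}\subset\Gamma_\lambda$ with $\max I_{\lambda'}\circ\gamma\le c(\lambda')+\lambda'-\lambda$. If $u$ lies on $\gamma$ and $I_\lambda(u)\ge c(\lambda)$, then
\[
 \tfrac12(\lambda'-\lambda)\|u\|^2=I_{\lambda'}(u)-I_\lambda(u)\le c(\lambda')-c(\lambda)+\lambda'-\lambda,
\]
so $\|u\|\le M$. We now drop $\lambda$ from the notation. Letting $\lambda'\downarrow\lambda$, we obtain for each $\varepsilon>0$ a path $\gamma\in\Gamma$ such that
\begin{equation}\label{eq:paths}
 \max I\circ\gamma\le c+\varepsilon,\qquad \|\gamma(s)\|\le M\ \text{ whenever }I(\gamma(s))\ge c.
\end{equation}

Since $\cC$ is a component of $\{I<c\}$, we have $A\cap\{I<c\}=\cC$. In particular, all points of negative action belong to $B$. Also $0\in A$, so every path in $\Gamma$ meets the closed set
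\[
 F=\{u:\dist(u,A)=\dist(u,B)\}.
\]
A point of $F$ with $I\le c$ lies in $A\cup B$, hence in $A\cap B$. The open set $\cC$ does not meet $B$. It follows that $I\ge c$ on $F$, and that every critical point in $F$ at level $c$ is a gate.

Suppose that there is no such point. By Lemma~\ref{lem:geometry}, there is $\delta\in(0,\frac12)$ such that
\[
 \|I'(u)\|\ge\delta\quad\text{if }\ \|u\|\le M+1,\ \ \dist(u,F)\le3\delta,\ \ |I(u)-c|\le\delta.
\]
Take $S=\{u:\|u\|\le M,\ \dist(u,F)\le\delta\}$ and $0<\varepsilon<\min\{\delta^2/8,c/2\}$. Let $\Psi$ be the resulting deformation, and let $\gamma$ satisfy \eqref{eq:paths}. Then $\Psi\circ\gamma\in\Gamma$, so $\Psi(u)\in F$ for some point $u$ on $\gamma$. We have $I(u)\ge I(\Psi(u))\ge c$ and $\dist(u,F)\le\delta$, whence $u\in S$. But then $I(\Psi(u))\le c-\varepsilon$, a contradiction.
\end{proof}

\subsection{A criterion for the absence of gates}

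\begin{lemma}\label{lem:criterion}
Let $(\lambda,u)\in\Lambda\times X$, let $O$ be an open neighbourhood of $u$, and let $(s,v)\mapsto\Phi_sv$ be a continuous map $[-s_0,s_0]\times O\to X$ with $s_0>0$ and $\Phi_0v=v$. Assume that
\begin{enumerate}
\item $s\mapsto I_{\lambda'}(\Phi_sv)$ is strictly concave for all $v\in O$ and all $\lambda'$ in a neighbourhood of $\lambda$;
\item a path in $\{I_\lambda<I_\lambda(u)\}$ joins $\Phi_{s_0}u$ to $\Phi_{-s_0}u$ or to $-\Phi_{-s_0}u$.
\end{enumerate}
Then $(\lambda,u)\notin\overline\cG$.
\end{lemma}

\begin{proof}
Choose a bounded connected open neighbourhood $N$ of the path in (ii) with $\sup_NI_\lambda<I_\lambda(u)$. After shrinking $O$, both $\Phi_{s_0}(O)$ and $\Phi_{-s_0}(O)$ lie in $N\cup(-N)$.

Suppose that $(\lambda_j,u_j)\in\cG$ converge to $(\lambda,u)$. Then $c(\lambda_j)=I_{\lambda_j}(u_j)\to I_\lambda(u)$. For large $j$ we therefore have $u_j\in O$ and $N\subset\{I_{\lambda_j}<c(\lambda_j)\}$. As $\cC_{\lambda_j}$ is symmetric, it either contains $N\cup(-N)$ or is disjoint from it.

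Let $v\in O$ satisfy $I_{\lambda_j}(v)\le c(\lambda_j)$. By (i), the inequality $I_{\lambda_j}(\Phi_sv)<I_{\lambda_j}(v)$ holds on all of $(0,s_0]$ or on all of $[-s_0,0)$. So there is a path from $v$ to $N\cup(-N)$ which, except possibly at $v$, lies strictly below $c(\lambda_j)$.

If $\cC_{\lambda_j}$ contains $N\cup(-N)$, every such $v$ lies in $A_{\lambda_j}$, and so $O\cap B_{\lambda_j}=\emptyset$. Otherwise no such $v$ lies in $\cC_{\lambda_j}$, and so $O\cap A_{\lambda_j}=\emptyset$. In both cases $u_j$ is not a gate, a contradiction.
\end{proof}

\begin{corollary}\label{cor:index}
If $V\in C^2$ and $u$ is a gate of $I_\lambda$, then $I_\lambda''(u)$ is not negative definite on any two-dimensional subspace.
\end{corollary}

\begin{proof}
Suppose that $e_1,e_2$ span such a subspace. For small $s_0$, the half circle $u+s_0(e_1\cos\theta+e_2\sin\theta)$, $0\le\theta\le\pi$, lies in $\{I_\lambda<I_\lambda(u)\}$. By continuity of the second derivative, Lemma~\ref{lem:criterion} applies with $\Phi_sv=v+se_1$.
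\end{proof}

\subsection{Two surgeries}

\begin{lemma}\label{lem:surgery}
Let $v\in X$. In each of the following cases, a path in $\{I_\lambda\le I_\lambda(v)\}$ joins $v$ to the curve $\tilde v$.
\begin{enumerate}
\item $V\circ v$ attains its maximum at $t_*$, and $\tilde v(t)=v(\min\{t,t_*\})$.
\item $V\circ v$ attains its maximum at $1$, there is $t_1\in(0,\frac12]$ with $v(2t_1-t)=v(t)$ on $[0,2t_1]$, and $\tilde v(t)=v(\min\{t+2t_1,1\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), for $0\le\ell\le1-t_*$, let $v_\ell(t)$ be $v(t)$ on $[0,t_*]$, $v(t_*)$ on $[t_*,t_*+\ell]$, and $v(t-\ell)$ afterwards. Then
\[
 I_\lambda(v_\ell)-I_\lambda(v)=-\int_{1-\ell}^1\Bigl(\frac\lambda2|\dot v|^2+V(v(t_*))-V(v)\Bigr)\dd\le0.
\]
In case (ii), for $0\le\ell\le t_1$, let $v_\ell(t)$ be $v(t)$ on $[0,t_1-\ell]$ and $v(\min\{t+2\ell,1\})$ afterwards. The two pieces match by symmetry, and
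\[
 I_\lambda(v_\ell)-I_\lambda(v)=-\int_{t_1-\ell}^{t_1+\ell}\Bigl(\frac\lambda2|\dot v|^2+V(v(1))-V(v)\Bigr)\dd\le0.
\]
Both paths are continuous in $X$, because translations are continuous in $L^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The main step excludes iterates not only among gates but also among their limits.

\begin{proposition}\label{prop:exclusion}
If $\lambda\in\Lambda$ and $u$ is an iterate for $I_\lambda$, then $(\lambda,u)\notin\overline\cG$.
\end{proposition}

The next two subsections verify the two conditions of Lemma~\ref{lem:criterion}. Let $a\le\frac13$ be as in \eqref{eq:iterate}, and let $E$ be the energy of $u$. Then $V(u(t))\le E$, with equality exactly where $\dot u(t)=0$. Let $\kappa$ be a semiconvexity constant of $V$ on the ball of radius $\|u\|_\infty+1$.

The vector $g=\nabla V(u(a))$ is nonzero. Otherwise semiconvexity would give
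\[
 \lambda|\dot u(t)|^2=2\bigl(V(u(a))-V(u(t))\bigr)\le\kappa|u(t)-u(a)|^2,
\]
and Gronwall's inequality would make $u$ constant, hence zero. In particular $\ddot u(a)\ne0$. We can therefore fix a compact interval $J\subset(0,2a)$, centred at $a$, such that
\begin{equation}\label{eq:J}
 \langle\nabla V(u(t)),g\rangle>0\ \text{ on }J,\qquad V(u(t))<E\ \text{ on }J\setminus\{a\}.
\end{equation}

\subsection{A concave deformation}

Let $\chi\ge0$ be smooth, supported in $J$ and symmetric about $a$, with $\chi(a)=1$. Put $w=\varepsilon\chi g$, where $\varepsilon>0$ is so small that
\begin{equation}\label{eq:w}
 \int_0^1\bigl(2\lambda|\dot w|^2+\kappa|w|^2\bigr)\dd<\varepsilon|g|^2.
\end{equation}
For $0<r<a/2$, let $\mu_+$ and $\mu_-$ be the symmetric tent functions of integral one supported on $[a-r,a+r]$ and $[3a-2r,3a]$, respectively. Put $\mu=\mu_+-\mu_-$. For small $|s|$, the map $\tau_s(t)=\int_0^t(1+s\mu)$ is a $C^1$ diffeomorphism of $[0,1]$. Define
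\[
 \Phi_sv=(v+sw)\circ\tau_s^{-1},\qquad v\in X.
\]
The map $(s,v)\mapsto\Phi_sv$ is continuous into $C^0$, and $\|\Phi_sv\|^2=\int|\dot v+s\dot w|^2/(1+s\mu)$ is continuous. Hence the map is continuous into $X$.

A change of variables gives
\[
 f(s):=I_{\lambda'}(\Phi_sv)=\int_0^1\Bigl(\frac{\lambda'}2\,\frac{|\dot v+s\dot w|^2}{1+s\mu}-(1+s\mu)V(v+sw)\Bigr)\dd.
\]
This function is $C^1$. For $v$ near $u$ and small $|s|$, semiconvexity gives $\partial_s^2V(v+sw)\ge-\kappa|w|^2$ in the sense of distributions. In the same sense,
\begin{equation}\label{eq:second}
 f''(s)\le\int_0^1\Bigl(\lambda'\frac{|\dot w-\mu\dot v|^2}{(1+s\mu)^3}
 -2\mu\langle\nabla V(v+sw),w\rangle+\kappa(1+s\mu)|w|^2\Bigr)\dd.
\end{equation}
By \eqref{eq:w}, the right side at $(\lambda',v,s)=(\lambda,u,0)$ is at most
\begin{equation}\label{eq:value}
 \varepsilon|g|^2+2\lambda\int_0^1\mu^2|\dot u|^2\dd-2\int_0^1\mu\langle\nabla V(u),w\rangle\dd.
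\end{equation}
Now let $r\to0$. The velocity $\dot u$ is Lipschitz and vanishes at $a$ and $3a$, so $|\dot u|=O(r)$ on the support of $\mu$. Since $|\mu|\le1/r$, the first integral in \eqref{eq:value} is $O(r)$. The second tends to $\varepsilon|g|^2$.

Fix $r$ so that \eqref{eq:value} is negative. The right side of \eqref{eq:second} is continuous in $(\lambda',v,s)$, so it is negative near $(\lambda,u,0)$. This proves condition (i) of Lemma~\ref{lem:criterion} for all small $s_0$.

For $(\lambda',v)=(\lambda,u)$ we also have $f'(0)=I_\lambda'(u)w-E\int_0^1\mu\dd=0$. Consequently
\begin{equation}\label{eq:below}
 I_\lambda(\Phi_su)<I_\lambda(u)\qquad\text{for small }s\ne0.
\end{equation}

\subsection{The two ends of the deformation}

\begin{proof}[Proof of Proposition~\ref{prop:exclusion}]
Let $\bar u(t)=u(\min\{t,a\})$. Since $V(u(a))=E$,
\[
 I_\lambda(\bar u)=I_\lambda(u)-\lambda\int_a^1|\dot u|^2\dd<I_\lambda(u).
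\]
Let $\mathcal E$ be the path component of $\bar u$ in $\{I_\lambda<I_\lambda(u)\}$. It is an open set, and $-\mathcal E$ is the component of $-\bar u$. By \eqref{eq:J}, for small $|s|$ the difference $V(u+sw)-V(u)$ has the sign of $s\chi$ at each time.

Let $s>0$ be small. The maximum of $V(u+sw)$ exceeds $E$, so it is attained at a time $t_s\in J$. By \eqref{eq:J}, $t_s\to a$ as $s\downarrow0$. Lemma~\ref{lem:surgery}(i) joins $\Phi_su$, without exceeding its action, to the curve
\[
 t\mapsto(\Phi_su)\bigl(\min\{t,\tau_s(t_s)\}\bigr).
\]
This curve tends to $\bar u$ in $X$ as $s\downarrow0$. In view of \eqref{eq:below}, $\Phi_su\in\mathcal E$ for small $s>0$.

Now let $s<0$ be small. The maximum of $V(u+sw)$ equals $E$ and is attained at $3a=\tau_s(3a)$. Use Lemma~\ref{lem:surgery}(i) to stop $\Phi_su$ at time $3a$. On $[0,2a]$, the functions $u$, $w$ and $\mu$ are symmetric about $a$. The stopped curve is therefore symmetric about $t_1=\tau_s(a)=a+s/2$ on $[0,2t_1]$, and its potential is maximal at time $1$. Lemma~\ref{lem:surgery}(ii) joins it to
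\[
 t\mapsto(\Phi_su)\bigl(\min\{t+2a+s,3a\}\bigr).
\]
By \eqref{eq:iterate}, this curve tends to $-\bar u$ in $X$ as $s\uparrow0$. Hence $\Phi_su\in-\mathcal E$ for small $s<0$.

For small $s_0$, both $\Phi_{s_0}u$ and $-\Phi_{-s_0}u$ thus belong to $\mathcal E$. This is condition (ii) of Lemma~\ref{lem:criterion}, and the proposition follows.
\end{proof}

\subsection{Energy bounds}

\begin{lemma}\label{lem:bounds}
Assume \textup{(A)} or \textup{(B)}. If $(\lambda_j,u_j)\in\cG$ and $\lambda_j\to\lambda\in\Lambda$, then the energies $E_j$ of the $u_j$ are bounded above.
\end{lemma}

\begin{proof}
The levels $c_j=c(\lambda_j)$ are positive and bounded. Suppose that $E_j\to\infty$ along a subsequence.

\emph{Case} (A). Let $m_j$ be the measure of $\{t:V(u_j(t))\ge E_j/4\}$. Since $V(u_j)\le E_j$, the identities \eqref{eq:identities} give
\[
 \tfrac12(E_j-c_j)=\int_0^1V(u_j)\dd\le m_jE_j+\tfrac14E_j.
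\]
So $m_j\ge\frac15$ for large $j$. Then (A) implies $2c_j=\int_0^1G(u_j)\dd\to\infty$, a contradiction.

\emph{Case} (B). Put $z_j=u_j/\sqrt{E_j}$, $y_j=\dot z_j$ and $H_j=D^2V(u_j)$. The potential is bounded below and superquadratic, so conservation of energy gives
\begin{equation}\label{eq:scaled}
 \|z_j\|_\infty\to0,\qquad \lambda_j\|y_j\|_\infty^2\le2+o(1).
\end{equation}
Moreover $\lambda_j\ddot y_j+H_jy_j=0$. Consider the second variation
\[
 Q_j(v)=\int_0^1\bigl(\lambda_j|\dot v|^2-\langle H_jv,v\rangle\bigr)\dd.
\]
Divide $[0,1]$ into three equal intervals. By Corollary~\ref{cor:index}, $Q_j$ is nonnegative on $H_0^1(K,\R^n)$ for at least two of these intervals $K$. Passing to a subsequence, we may take the same two for all $j$. Fix one of them. In what follows, constants do not depend on $j$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For a scalar function $\phi\in H^1_0(K)$,
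\[
 \sum_{i=1}^nQ_j(\phi e_i)=\int_K\bigl(n\lambda_j\dot\phi^2-\Delta V(u_j)\phi^2\bigr)\dd\le C\int_K\dot\phi^2\dd.
\]
Each summand is nonnegative, and $Q_j^{1/2}$ is a seminorm on $H^1_0(K,\R^n)$. Hence $0\le Q_j(v)\le C\|v\|^2$ on that space. The Cauchy--Schwarz inequality for $Q_j$ now yields
\begin{equation}\label{eq:form}
 \Bigl|\int_K\langle H_jv,\tilde v\rangle\dd\Bigr|\le C\|v\|\,\|\tilde v\|,\qquad v,\tilde v\in H^1_0(K,\R^n).
\end{equation}

Let $\phi$ be smooth with compact support in the interior of $K$. Apply \eqref{eq:form} with $v=\phi e_i$ and $\tilde v=\phi\langle y_j,e_i\rangle y_j$, and sum over $i$. Since $y_j$ is uniformly bounded,
\[
 \int_K\phi^2\langle H_jy_j,y_j\rangle\dd\le C_\phi\bigl(1+\|\phi\dot y_j\|_{L^2}\bigr).
\]
By the equation for $y_j$, the left side equals $\lambda_j\int_K(\phi^2|\dot y_j|^2+2\phi\dot\phi\langle y_j,\dot y_j\rangle)\dd$. It follows that $\|\phi\dot y_j\|_{L^2}$ is bounded. Using \eqref{eq:scaled}, we get
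\[
 \int_K\phi^2|y_j|^2\dd=-\int_K\langle z_j,\phi^2\dot y_j+2\phi\dot\phi\,y_j\rangle\dd\longrightarrow0.
\]
As $\phi$ is arbitrary and $y_j$ is uniformly bounded, $y_j\to0$ in $L^2(K)$.

This holds on two of the three intervals. By \eqref{eq:scaled}, $\lambda_j\int_0^1|y_j|^2\dd\le\frac23+o(1)$. But \eqref{eq:identities} gives $\lambda_j\int_0^1|y_j|^2\dd=1+c_j/E_j>1$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monotone function $c$ is differentiable almost everywhere. At each point of differentiability, Lemma~\ref{lem:selection} provides a gate. It is nonzero because $c(\lambda)>0$, and it is not an iterate by Proposition~\ref{prop:exclusion}. The corresponding loop has minimal period $T=4/\sqrt\lambda$ and action $c_T$. This proves (i).

For (ii), fix $\lambda\in\Lambda$. Choose points of differentiability $\lambda_j\downarrow\lambda$ and gates $u_j$ of $I_{\lambda_j}$. By Lemma~\ref{lem:bounds} and \eqref{eq:identities}, the sequence $(u_j)$ is bounded in $X$, and then in $C^2$ by \eqref{eq:bvp}. A subsequence converges in $C^1$ to a critical point $u$ of $I_\lambda$. Right continuity of $c$ gives $I_\lambda(u)=c(\lambda)>0$, so $u\ne0$. Since $(\lambda,u)\in\overline\cG$, Proposition~\ref{prop:exclusion} shows that $u$ is not an iterate.
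\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first condition in \eqref{eq:growth} gives $T_+=\infty$. For $u(t)=\min\{2t,1\}\,x$ we have
\[
 I_\lambda(u)\le\lambda|x|^2-\tfrac12\inf V-\tfrac12V(x).
\]
For each $\lambda$, this is negative for a suitable $x$. Hence $T_-=0$.
\end{proof}

\begin{remark}
Under (V2), the functional $I_\lambda$ satisfies the Palais--Smale condition by the usual argument \cite[Lemma~2.2]{DW}. The proof of Lemma~\ref{lem:selection} then works for every $\lambda\in\Lambda$, with $M=\infty$. So the solution can also be chosen in the closure of the component of $0$, as in \cite[Theorem~1.1]{DW}.
\end{remark}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We couple a quartic oscillator to a harmonic oscillator of period $2\pi$. The quartic orbit of minimal period $2\pi$ then exerts a resonant force, which destroys it. A second coupling detunes the harmonic oscillator along the faster quartic orbits, so that these give rise only to iterates. The notation in this section is independent of Section~\ref{sec:proof}.

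\subsection{The potential}

Let $Y$ be the solution of $Y''+Y^3=0$ with minimal period $2\pi$ and $Y(0)=0<Y'(0)$. It has the same sign as the sine function. Put $A=\max Y$. Fix smooth functions on $\R$ as follows:
\begin{itemize}
\item $\sigma$ is odd and nondecreasing, $\sigma=0$ on $[0,A/4]$, and $\sigma=1$ on $[A/2,\infty)$;
\item $\beta$ is even, $0\le\beta\le1$, $\beta=0$ on $[0,5A/4]$, and $\beta=1$ on $[3A/2,\infty)$;
\item $\phi=0$ on $(-\infty,\frac14]$, $0\le\phi'\le1$, and $\phi'=1$ on $[\frac12,\infty)$;
\item $h(x)=2-2(1+x^2)^{-1/4}$, so that $h'(x)=x(1+x^2)^{-5/4}$.
\end{itemize}
Let $\eta>0$ be small, and set $\delta=\eta^6$ and $\varepsilon=\eta^7$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the functions just fixed. For $q=(x,y,z)\in\R\times\R\times\R^{n-2}$, define
\[
 U=\tfrac12x^2+\tfrac14y^4+\tfrac18|z|^2,\qquad
 V=\varepsilon^2\phi(U/\varepsilon^2)+\delta\,\sigma(y)\arctan x-\eta\,\beta(y)h(x).
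\]

This potential is even and vanishes near $0$. Its last two terms vanish for $|y|\le A/4$ and are $O(\eta)$ elsewhere, so $V\ge0$. For fixed $\eta$, the difference $V-U$, its derivatives up to order two, and $\langle\nabla(V-U),q\rangle$ are all bounded. Properties (i) and (ii) follow.

Write $\omega=\phi'(U/\varepsilon^2)\in[0,1]$. On the plane $z=0$ we have $V=U+W+\text{const}$, where
\[
 W=B+\delta\,\sigma(y)\arctan x-\eta\,\beta(y)h(x)
\]
and $B$ is supported in $\{|x|\le\varepsilon,\ |y|\le2\sqrt\varepsilon\}$. Explicitly, $B_x=(\omega-1)x$ and $B_y=(\omega-1)y^3$, and
\begin{equation}\label{eq:B}
 |B|+|\nabla B|\le C\varepsilon,\qquad |B_{xx}|\le C,\qquad |B_{xy}|+|B_{yy}|\le C\sqrt\varepsilon.
\end{equation}

Let $q=(x,y,z)$ be a nonconstant $2\pi$-periodic solution. We must show that it has a smaller period. All integrals below are over one period.

\subsection{Reduction to large oscillations}

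Suppose that $\ddot\xi+a(t)\xi=0$, with $a$ continuous and $0\le a\le1$, has a nonconstant $2\pi$-periodic solution. Then $a\equiv1$. Indeed, $\xi$ must change sign, and by Sturm comparison each nodal interval has length at least $\pi$, with equality only if $a\equiv1$ on it.

Apply this to the components of $\ddot z+\frac14\omega z=0$. It shows that $z$ is constant. If $z\ne0$, then $\omega\equiv0$ along the orbit, so $\nabla V(q)\equiv0$ and $q$ is constant. Hence $z=0$.

Suppose next that $\max|y|\le\min\{A/4,1/2\}$. Then $\ddot x+\omega x=0$ and $\ddot y+\omega y^3=0$. So $y$ is constant, $x$ is nonconstant, and $\omega\equiv1$. This forces $y=0$. But then the orbit passes through the origin, where $\omega=0$, a contradiction.

Thus $\max|y|\ge c$, and
\begin{equation}\label{eq:xy}
 \ddot x+x=-W_x,\qquad \ddot y+y^3=-W_y.
\end{equation}
Let $F\le C\eta$ be the maximum of $|W_y|$ along the orbit. Introduce $\rho>0$ and an angle $\theta$ by $y=\rho Y(\theta)$ and $\dot y=\rho^2Y'(\theta)$. Then $\frac12\dot y^2+\frac14y^4=\frac14A^4\rho^4$, and
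\begin{equation}\label{eq:polar}
 \dot\rho=-\frac{Y'(\theta)W_y}{A^4\rho},\qquad \dot\theta=\rho+\frac{Y(\theta)W_y}{A^4\rho^2}.
\end{equation}
The first equation shows that $\rho\ge c$ throughout, and that $\rho$ oscillates by $O(F)$. Over one period, $\theta$ therefore increases by $2\pi m$ for an integer $m\ge1$, and
\begin{equation}\label{eq:m}
 \rho=m+O(F),\qquad\dot\theta=m+O(F).
\end{equation}
We shift time so that $\theta(0)=0$.

Put $b=\max|x|$. We have $|W_x|\le\eta|x|+\delta+\varepsilon$. Variation of constants in \eqref{eq:xy} shows that, for some $t_0$,
\begin{equation}\label{eq:sine}
 x=b\sin(t-t_0)+O(\eta b)\ \text{ in }C^1,\qquad\text{provided }b\ge\eta^2.
\end{equation}

\subsection{\texorpdfstring{The case $m=1$}{The case m=1}}

Here $y=Y(t)+O(\eta)$. Hence $\beta(y)\equiv0$ and $\sigma(y)\sin t\ge0$, and the last product is at least $c$ on a fixed interval around $\pi/2$. Multiplying the first equation in \eqref{eq:xy} by $\sin t$ and integrating, we obtain
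\begin{equation}\label{eq:resonance}
 \frac{c\,\delta}{1+b^2}\le\delta\int\frac{\sigma(y)\sin t}{1+x^2}\dd=-\int B_x\sin t\dd.
\end{equation}
If $b\le1$, the right side is $O(\varepsilon)$.

Suppose $b>1$. By \eqref{eq:sine}, the set $\{|x|\le\varepsilon\}$ has measure $O(\varepsilon/b)$, and on it $|\dot x|\ge b/2$ and $|\ddot x|\le C$. Substitute $B_x\dot x=\frac{\mathrm d}{\mathrm dt}B-B_y\dot y$ and integrate by parts. By \eqref{eq:B},
\[
 -\int B_x\sin t\dd=\int_{\{|x|\le\varepsilon\}}\Bigl(B\,\frac{\mathrm d}{\mathrm dt}\frac{\sin t}{\dot x}+B_y\dot y\,\frac{\sin t}{\dot x}\Bigr)\dd=O(\varepsilon/b^2).
\]
In both cases \eqref{eq:resonance} gives $\delta\le C\varepsilon$, which is false for small $\eta$. So $m=1$ does not occur.

\subsection{\texorpdfstring{The case $m\ge2$}{The case m>1}}

Let $P=\{t:\beta(y(t))=1\}$ and $Z=\{t:|y(t)|\le2\sqrt\varepsilon\}$. By \eqref{eq:m}, $P$ contains all times at which $|Y(\theta)|\ge4A/5$. The measures of these two sets satisfy, uniformly in $m$,
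\begin{equation}\label{eq:measures}
 |P|\ge c,\qquad |Z|\le C\sqrt\varepsilon.
\end{equation}

\medskip
\noindent\textbf{Step 1: $b<\eta^2$.} Write
\[
 -W_x=a(t)x-\frac{\delta\,\sigma(y)}{1+x^2},\qquad a=1-\omega+\eta\,\beta(y)(1+x^2)^{-5/4}\ge0.
\]
By \eqref{eq:measures}, $\int a\dd\le C\eta$. Equation \eqref{eq:xy} and Wirtinger's inequality give
\[
 -\int W_x\,x\dd=\int(x^2-\dot x^2)\dd\le\frac1{2\pi}\Bigl(\int x\dd\Bigr)^2=\frac1{2\pi}\Bigl(\int W_x\dd\Bigr)^2.
\]
Since $(\int ax\dd)^2\le C\eta\int ax^2\dd$, this term can be absorbed, and we get
\begin{equation}\label{eq:absorb}
 \int ax^2\dd\le C\delta\int\frac{\mathrm dt}{1+|x|}.
\end{equation}

Suppose $b\ge\eta^2$. By \eqref{eq:sine} and \eqref{eq:measures}, $|x|\ge cb$ on a subset of $P$ of measure at least $c$. So the left side of \eqref{eq:absorb} is at least $c\,\eta\,b^2(1+b)^{-5/2}$. Also by \eqref{eq:sine}, $|\dot x|\ge b/2$ on the two arcs where $|x|\le b/2$. So the right side is at most $C\delta(1+b)^{-1/2}$. Hence $b^2/(1+b)^2\le C\eta^5$, which contradicts $b\ge\eta^2$ for small $\eta$.

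\medskip
\noindent\textbf{Step 2: the solution has a smaller period.} By Step~1 and \eqref{eq:xy}, both $x$ and $p=\dot x$ are $O(\eta^2)$. On the strip $|x|\le\eta^2$ we have
\begin{equation}\label{eq:strip}
 |\nabla W|+|W_{xy}|+|W_{yy}|=O(\eta^3),\qquad
 W_{xx}=-\eta\,\beta(y)+O\bigl(\eta^3+\mathbf 1_{\{|y|\le2\sqrt\varepsilon\}}\bigr).
\end{equation}
Use $\tau=\theta/m$ as the time variable. The functions $x,p,\rho$ are $2\pi$-periodic in $\tau$, and \eqref{eq:measures} also holds for the measure $\mathrm d\tau$. With $\nu=m/\dot\theta=1+O(\eta^3)$,
\[
 x'=\nu p,\qquad p'=-\nu\bigl(x+W_x(x,y)\bigr),\qquad y=\rho Y(m\tau).
\]

Let $\xi,\zeta,r$ be the increments of $x,p,\rho$ under the shift $\tau\mapsto\tau+2\pi/m$, and put $D=(\xi^2+\zeta^2)^{1/2}$. The shift does not change $Y(m\tau)$. The energy
\[
 \tfrac12p^2+\tfrac12x^2+\tfrac14A^4\rho^4+W(x,\rho Y(m\tau))
\]
is conserved and $\rho\ge1$, so \eqref{eq:strip} gives $|r|\le C\eta^2D$. By \eqref{eq:polar} and \eqref{eq:strip}, the increment of $\nu$ is also $O(\eta^2D)$. Subtracting the equations at $\tau$ from those at $\tau+2\pi/m$, we find
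\[
 \xi'=\zeta+O(\eta^2D),\qquad
 \zeta'=-\bigl(1-\eta\,\beta(y)\bigr)\xi+O\bigl((\eta^2+\mathbf 1_Z)D\bigr).
\]

Suppose $D\not\equiv0$. By Gronwall's inequality $D$ never vanishes, and we can write $\xi=D\sin\varphi$ and $\zeta=D\cos\varphi$. Then
\[
 \varphi'=1-\eta\,\beta(y)\sin^2\varphi+e,\qquad \int|e|\,\mathrm d\tau\le C\eta^2.
\]
In particular $\varphi(\tau)=\varphi(0)+\tau+O(\eta)$ on $[0,2\pi]$. Since $|P|\ge c$, it follows that $\int\beta(y)\sin^2\varphi\,\mathrm d\tau\ge c$. For small $\eta$ we obtain
\[
 0<\varphi(2\pi)-\varphi(0)\le2\pi-c\,\eta+C\eta^2<2\pi.
\]
This is impossible, because $(\xi,\zeta)$ is $2\pi$-periodic.

Thus $\xi,\zeta,r$ vanish identically. The point $(q,\dot q)$ is then the same at $\theta=0$ and at $\theta=2\pi$. As $m\ge2$, these two instants are less than $2\pi$ apart, so $q$ has a period smaller than $2\pi$. This proves Theorem~\ref{thm:example}.\qed

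\begin{remark}\label{rem:open}
We have not settled two natural questions. The first is whether local semiconvexity can be dropped, leaving exactly (V1)--(V5). Our proof needs it for \eqref{eq:second} and to show that $g\ne0$. The second is whether every period occurs in Corollary~\ref{cor:main} when $V(x)/|x|^2\to\infty$ as $|x|\to\infty$, but neither (A) nor (B) holds. The potential of Theorem~\ref{thm:example} grows only quadratically along the $x$-axis, so it does not answer this.
\end{remark}

\end{document}
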